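\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\divv}{div}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{Strong Duality for Automated Market Makers:\\
An Elementary Proof via Smoothed Menus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A market maker who trades several goods must decide which bundles to offer and at what prices. Curry, Fan, and Parkes showed that the best achievable profit equals the value of an optimal transport problem whose marginals are constrained by a stochastic order. Their proof, like those for the multiple-good monopolist, relies on convex duality in infinite dimensions. In this paper, we prove their theorem using calculus in finitely many variables and Jensen's inequality. We maximize one smooth function of a finite menu and read a transport plan off its first-order conditions. The conditions on prices make the plan feasible, and together with the conditions on allocations they make its cost match the menu's profit, up to an arbitrarily small error. The proof takes about a page and applies to any two finite measures, balanced or not.
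\end{abstract}

\section{Introduction}

It is easy to show that a market maker can earn a given profit: one exhibits a menu of trades that earns it. It is harder to show that no menu earns more. With several goods, the competing menus may contain a continuum of bundles, each mixing purchases and sales. What is needed is a \emph{certificate}, a single object that bounds the profit of all menus at once.

\citet{CFP} use transport plans as certificates. Their main theorem, \emph{strong duality}, says that these bounds are tight. They prove it by applying the Fenchel--Rockafellar theorem to a space of continuous functions and its dual space of measures. This gives a problem over pairs of functions, and an infimal convolution then merges each pair into one mechanism.

But where does the certificate come from? We show that it can be written down directly from a menu whose prices and allocations admit no local improvement.

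\paragraph{Our methodological contributions}
The profit of a menu is the integral of the trader's utility against a measure $\mu^+$, minus its integral against a measure $\mu^-$. We cut the type space into small cells and give each cell one menu item. The types in $\mu^-$ choose among the items by a softmax rule, which makes the objective differentiable. At a maximum, we send the positive mass of each cell to the average type that chooses the cell's item, counting any unused capacity as mass at the market maker's own belief. This is the certificate.

\paragraph{Our theoretical contributions}
We obtain a self-contained proof of the full strong duality theorem of \cite{CFP}. It uses the existence of a maximum on a compact subset of Euclidean space, the sign of a derivative at that maximum, and Jensen's inequality. It uses no separation, minimax or duality theorem, even in finite dimensions. Nor does it need the Riesz representation theorem, compactness of a set of measures, or infimal convolution. The plan it produces is deterministic and exactly feasible, and its first marginal is $\mu^+$ itself.

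\subsection{Related Work}

\subsubsection{The multiple-good monopolist problem}

The proof in \cite{CFP} follows \citet{DDT} and \citet{KF}, who adapt the Fenchel--Rockafellar proof of Kantorovich duality in \citet{Villani}. The shortest earlier proof that we know in this line is by \citet{KM}. It treats the monopolist's problem and draws on infinite-dimensional linear programming, for which we substitute two derivatives. \citet{KF} also observe that $\mu^+$ and $\mu^-$ must balance on the set of types choosing a given item, and that this is the first-order condition for the item's price. Our condition on prices is a smoothed form of theirs.

\subsubsection{Weak optimal transport}

Measuring transport cost to a barycenter is an idea from weak optimal transport. The closest result there is the convex Kantorovich--Rubinstein formula of \citet{GRST} (see also \cite{ABC}), which \citet{BPRS} extend to costs given by support functions. \citet{BP} connect this theory to the monopolist's problem, and \citet{KR} prove duality for projections in general stochastic orders. These works offer other routes to statements like ours, by way of general duality theorems for measures. We borrow the barycenter and use none of those theorems.

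\subsubsection{Smoothing and differentiable economics}

Extracting a dual object from first-order conditions is a classical device. Examples are the log-sum-exp proof of Gordan's theorem \cite[Section 2.2]{BL}, Rogers's construction of martingale measures \cite{Rogers}, and Gangbo's proof of polar factorization \cite{Gangbo}. Our objective has the form of the semi-dual of entropic transport \cite{CP}, with the slopes as well as the intercepts left free. \citet{CMS} study entropic transport with multipliers for barycenters in much greater generality. Softmax choice from a finite menu is also how RochetNet \cite{Duetting} is trained. We claim none of these ingredients, only their combination into the proof below, which we have not found elsewhere.

\section{Our model}

We work in the model of \cite{CFP}, which builds on the single-good model of \citet{MMR}.

\subsection{Mechanism Design Objectives}

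There are $d$ goods. The trader's value vector $x$ has density $f$ on $\X=[0,b]^d$. The market maker starts with a belief $c\in\X$ about the values and revises it to $\pi(c,x)$ on meeting type $x$. A trade of $a\in[-1,1]^d$ at price $q$ is worth $a\cdot x-q$ to the trader and $q-a\cdot\pi(c,x)$ to the market maker, who maximizes expected profit.

\subsection{Class of mechanisms}

As usual \cite{Rochet}, a mechanism is described by the trader's utility $u$, whose gradient is the allocation. The feasible set is\footnote{The displayed definition of $\U$ in \cite{CFP} has $\lVert u(x)\rVert_\infty\le1$, a misprint for $\lVert\nabla u(x)\rVert_\infty\le 1$. The text and proofs there use the Lipschitz condition stated here.}
\[
\U=\{u:\X\to[0,\infty)\mid u\text{ convex},\ \ |u(x)-u(y)|\le\lVert x-y\rVert_1\ \text{for all }x,y,\ \ u(c)=0\},
\]
and the expected profit of $u$ is $\int_\X\big(\nabla u(x)\cdot(x-\pi(c,x))-u(x)\big)f(x)\,dx$.

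\section{Establishing Duality}

\subsection{Linearizing the objective}

Suppose that $f$ and $V(x)=(x-\pi(c,x))f(x)$ are continuously differentiable. By the divergence theorem and $u(c)=0$, the profit of $u\in\U$ equals $\int u\,d\mu$, where
\[
\mu=(V\cdot\hat n)\,\sigma-(\divv V+f)\,dx+\delta_c .
\]
Here $\sigma$ is surface measure on $\partial\X$ and $\hat n$ is the outer normal. This is the signed measure $\mu=\mu^+-\mu^-$ of \cite{CFP}. Its particular form plays no part in the proof.

\subsection{Statement of duality}

All measures below are finite, nonnegative Borel measures. Write $\alpha\succeq\beta$ if $\int v\,d\alpha\ge\int v\,d\beta$ for every $v\in\U$. A \emph{plan} is a measure $\gamma$ on $\X\times\X$, with marginals $\gamma_1$ and $\gamma_2$. It is \emph{feasible} if $\gamma_1\succeq\mu^+$ and $\gamma_2\preceq\mu^-$.

\begin{theorem}[Strong duality, {\cite[Theorem 3.2]{CFP}}]\label{thm:main}
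For any measures $\mu^+$ and $\mu^-$ on $\X$,
\begin{equation}\label{eq:main}
\sup_{u\in\U}\ \int u\,d\mu^+-\int u\,d\mu^-
\;=\;\inf_{\gamma:\ \gamma_1\succeq\mu^+,\ \gamma_2\preceq\mu^-}\ \int\lVert x-y\rVert_1\,d\gamma(x,y).
\end{equation}
\end{theorem}

The original statement has $\mu^+(\X)=\mu^-(\X)$, which we do not need.

\subsection{Interpretation of the dual constraints}

Three operations move a measure down in the order $\succeq$. We may discard mass, since $v\ge0$. We may add mass at $c$, since $v(c)=0$. And we may collapse mass to its barycenter, since $v$ is convex. Our plan leaves $\mu^+$ alone and obtains its second marginal from $\mu^-$ by these operations. The only question is which mass to collapse, and the menu will answer it.

\subsection{Proving duality}

\subsubsection{Weak Duality}

This direction is standard. For $u\in\U$ and feasible $\gamma$,
\begin{equation}\label{eq:weak}
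\int u\,d\mu^+-\int u\,d\mu^-\le\int\big(u(x)-u(y)\big)\,d\gamma\le\int\lVert x-y\rVert_1\,d\gamma .
\end{equation}

\subsubsection{Strong Duality}

Translate $\X$ so that $c=0$, and fix $\eps>0$. Partition $\X$ into finitely many Borel sets of $\ell_1$-diameter at most $\eps$. Let $A_1,\dots,A_n$ be those with $m_i:=\mu^+(A_i)>0$, pick $x_i\in A_i$, and set $\tau=\eps/(n+1)$.

\paragraph{A smoothed menu}
Consider menus with a no-trade item and one item for each cell, giving utilities
\[
\ell_0(y)=0,\qquad \ell_i(y)=a_i\cdot y-p_i,\qquad a_i\in[-1,1]^d,\quad p_i\ge0\qquad(1\le i\le n).
\]
Choose the $a_i$ and $p_i$ to maximize the smooth function
\[
F(a,p)=\sum_{i=1}^n m_i\,\ell_i(x_i)-\tau\int\log\Big(\sum_{j=0}^n e^{\ell_j(y)/\tau}\Big)\,d\mu^-(y).
\]
A maximizer exists: the logarithm is nonnegative, so $F\le\sum_i m_i(\lVert x_i\rVert_1-p_i)$, which tends to $-\infty$ as $\max_i p_i\to\infty$. At the maximizer, define the softmax weights $w_0,\dots,w_n$, which sum to $1$, and for $i\ge1$ their masses and scaled first moments:
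\[
w_i(y)=\frac{e^{\ell_i(y)/\tau}}{\sum_{j=0}^n e^{\ell_j(y)/\tau}},\qquad
s_i=\int w_i\,d\mu^-,\qquad
y_i=\frac1{m_i}\int y\,w_i(y)\,d\mu^-(y).
\]
Differentiating under the integral over the compact set $\X$ gives
\[
\partial F/\partial p_i=s_i-m_i,\qquad \nabla_{a_i}F=m_i(x_i-y_i).
\]
At a maximum, a variable with positive derivative is at the upper end of its range, and one with negative derivative is at the lower end. The price $p_i$ ranges over $[0,\infty)$ and each coordinate of $a_i$ over $[-1,1]$, so
\begin{equation}\label{eq:foc}
s_i\le m_i,\qquad p_is_i=p_im_i,\qquad a_i\cdot(x_i-y_i)=\lVert x_i-y_i\rVert_1 .
\end{equation}
Our mechanism is this menu, and our plan sends the cell $A_i$ to the point $y_i$:
\[
u=\max_{0\le j\le n}\ell_j,\qquad \gamma=\sum_{i=1}^n\mu^+|_{A_i}\otimes\delta_{y_i}.
\]
The function $u$ is convex, nonnegative and $1$-Lipschitz, and $u(0)=0$ because every $p_i\ge0$. Thus $u\in\U$.

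\begin{lemma}\label{lem:feasible}
The plan $\gamma$ is feasible.
\end{lemma}

\begin{proof}
Since $s_i\le m_i$, the measure $\big(w_i\mu^-+(m_i-s_i)\delta_0\big)/m_i$ is a probability measure on $\X$. Its mean is $y_i$, so $y_i\in\X$. For $v\in\U$, Jensen's inequality and $v(0)=0$ give $m_iv(y_i)\le\int v\,w_i\,d\mu^-$. Summing and using $v\ge0$,
\[
\int v\,d\gamma_2=\sum_{i=1}^n m_iv(y_i)\le\int v\,(1-w_0)\,d\mu^-\le\int v\,d\mu^- .
\]
Hence $\gamma_2\preceq\mu^-$, while $\gamma_1=\mu^+$ by construction.
\end{proof}

\begin{lemma}\label{lem:cost}
$\displaystyle\int\lVert x-y\rVert_1\,d\gamma\le\int u\,d\mu^+-\int u\,d\mu^-+\eps\,\big(2\mu^+(\X)+\mu^-(\X)\big)$.
\end{lemma}

\begin{proof}
The two equalities in \eqref{eq:foc} give
\begin{equation}\label{eq:cell}
m_i\lVert x_i-y_i\rVert_1=m_i\,a_i\cdot(x_i-y_i)-p_i(m_i-s_i)=m_i\ell_i(x_i)-\int\ell_i\,w_i\,d\mu^- .
\end{equation}
We have $w_j\le e^{-(u-\ell_j)/\tau}$, and $te^{-t/\tau}\le\tau$ for $t\ge0$. Therefore, pointwise,
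\[
u-\sum_{i=1}^n\ell_iw_i=\sum_{j=0}^n(u-\ell_j)\,w_j\le(n+1)\tau=\eps .
\]
Summing \eqref{eq:cell} over $i$ and using $\ell_i\le u$, we obtain
\[
\sum_{i=1}^n m_i\lVert x_i-y_i\rVert_1\le\sum_{i=1}^n m_iu(x_i)-\int u\,d\mu^-+\eps\mu^-(\X).
\]
Replacing $x_i$ by any $x\in A_i$ changes $\lVert x_i-y_i\rVert_1$ and $u(x_i)$ by at most $\eps$ each. So the two sums are within $\eps\mu^+(\X)$ of $\int\lVert x-y\rVert_1\,d\gamma$ and $\int u\,d\mu^+$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:weak}, the supremum is at most the infimum. By Lemmas~\ref{lem:feasible} and~\ref{lem:cost}, the infimum exceeds the supremum by at most $\eps(2\mu^+(\X)+\mu^-(\X))$, and $\eps>0$ was arbitrary.
\end{proof}

\section{Illustration: a 1D example}

Take one good, uniform values on $[0,1]$, $c=\frac12$ and $\pi(c,x)=c$. Then $\mu^+=\frac12\delta_0+\delta_{1/2}+\frac12\delta_1$ and $\mu^-=2\,dx$. The optimal mechanism bids $\frac14$ and asks $\frac34$ \cite{MMR}, for a profit of $\frac18$.

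With exact choice in place of softmax, our recipe reads as follows. The types who sell, abstain and buy form the intervals $[0,\frac14]$, $[\frac14,\frac34]$ and $[\frac34,1]$. Their $\mu^-$-masses are $\frac12$, $1$ and $\frac12$, matching the three atoms of $\mu^+$. Sending each atom to the midpoint of its interval gives the feasible plan $0\mapsto\frac18$, $\frac12\mapsto\frac12$, $1\mapsto\frac78$. Its cost is $\frac12\cdot\frac18+\frac12\cdot\frac18=\frac18$, which certifies the mechanism.

\section{Generalizations and Extensions}

The following consequences are not needed for Theorem~\ref{thm:main}.

\paragraph{Attainment}
Both sides of \eqref{eq:main} are attained. The set $\U$ is compact in the uniform norm by the Arzel\`a--Ascoli theorem, which gives a maximizer. Our plans all have mass $\mu^+(\X)$ on a compact space, so they converge weakly along some sequence $\eps\to0$. The cost and the constraints are integrals of continuous functions, so the limit is an optimal plan.

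\paragraph{Convex constraints on allocations}
In the spirit of \cite{KF}, let allocations lie in a compact convex set $S\ni0$, with support function $h_S(z)=\max_{a\in S}a\cdot z$. In the definition of $\U$, and hence of $\succeq$, replace the Lipschitz condition by $u(x)-u(y)\le h_S(x-y)$. Then \eqref{eq:main} holds with cost $h_S(x-y)$. To see this, maximize $F$ over $a_i\in S$. The last condition in \eqref{eq:foc} becomes $a_i\cdot(x_i-y_i)=h_S(x_i-y_i)$. The rest of the proof is the same with $h_S$ in place of the norm, except that the error from the cells is multiplied by $\max_{a\in S}\lVert a\rVert_\infty$. This settles the convex case of an extension suggested in \cite{CFP}.

\paragraph{The multiple-good monopolist}
Take $c=0$, $S=[0,1]^d$ and $\mu^+(\X)=\mu^-(\X)$, so that every $u\in\U$ is nondecreasing. Let $v$ be continuous, convex and nondecreasing. The proof of Lemma~\ref{lem:feasible} applies to $v-v(0)$, and the masses agree, so $\int v\,d\gamma_2\le\int v\,d\mu^-$. Now replace each destination $y$ by the coordinatewise minimum $x\wedge y$. This can only lower $\int v\,d\gamma_2$, and $\lVert x-x\wedge y\rVert_1=h_S(x-y)$. Together with \eqref{eq:weak}, this shows that there is no duality gap for the $\ell_1$ cost and the increasing convex order, which is the identity of \cite{DDT,KM}.

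\section{Conclusion}

Strong duality for multiple-good market making follows from the first-order conditions of a smoothed finite menu. Optimal prices ensure that no item attracts more negative mass than its cell can supply, and optimal allocations point in the direction in which that mass must move. The same menu thus yields both a nearly optimal mechanism and the transport plan that certifies it.

\end{document}
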